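\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\pvec}{\mathbf{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\mfs}{$\epsilon$-\textsc{MFS}}

\title{Public Bayesian Persuasion: Being Hard Without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{public persuasion}, an informed sender tries to steer many receivers with one announcement that all of them hear.
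Castiglioni, Celli, and Gatti proved that, under the Exponential Time Hypothesis, finding a scheme that is almost optimal and $\epsilon$-persuasive takes time $n^{\tilde\Omega(\log n)}$, even in a two-candidate election.
Their proof uses the PCP theorem, free games, and two successive gadget reductions.
We give a direct reduction from 3SAT that fits on about a page.
It has one kind of state and two kinds of voters, and its analysis needs only the union bound and the fact that a nonzero linear form over $\F$ is balanced.
It yields the sharper bound $n^{\Omega(\log n)}$ for every $\epsilon<1/7$ and every multiplicative or additive approximation factor.
The same bound follows for a relaxed \textsc{Maximum Feasible Subsystem} problem.
Finally, we give a short analysis of the matching quasi-polynomial time algorithm.
\end{abstract}

\section{Introduction}

\emph{Bayesian persuasion} \citep{kg} asks how much an informed party can gain by choosing what others learn.
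A \emph{sender} commits to a rule for announcing signals about a random \emph{state of nature}, and \emph{receivers} act on their updated beliefs.
When the audience is large, as in an election, the signal is usually \emph{public}, so a single belief must win over many receivers at once.

We work in the model of \citet{ab}, where no receiver's payoff depends on what the others do.
Optimal public schemes are intractable in this model.
It is therefore natural to settle for a \emph{bi-criteria} approximation, in which the sender's value is only near the optimum and each recommended action is only within $\epsilon$ of a best response.
\citet{ccg} showed that this relaxed problem has quasi-polynomial complexity.
This paper gives an elementary proof of their result.

\subsection{Context: Hardness of Public Persuasion}

\citet{dx17} rule out a PTAS for exactly persuasive public schemes unless $\mathsf{P}=\mathsf{NP}$, and \citet{whisper} rule out any approximation factor in elections.
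On the positive side, \citet{cheng} give a polynomial-time scheme for elections when both the incentive constraints and the winning threshold are relaxed.
\citet{xu} and \citet{cg} extend this approach to other objectives that are stable under noise.

\citet{ccg} keep the threshold exact.
Assuming the Exponential Time Hypothesis (ETH), they prove a lower bound of $n^{\tilde\Omega(\log n)}$ for all sufficiently small $\epsilon$.
Theirs is the only earlier proof we know of.
It starts from the PCP theorem of \citet{dinur} and passes to free games \citep{aim,dfs}.
It then builds a linear system with four types of rows, using a Gilbert--Varshamov code and a uniformity test of \citet{bpr}.
A second reduction produces an election with five types of voters.
The PCP theorem also underlies the recent bounds of \citet{golowich} for free games with vanishing error.

\subsection{Our Results and Techniques}

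Our main result (Theorem~\ref{th:voting}) is an unconditional reduction.
It turns a 3SAT formula with $N$ variables into an election of size $2^{O(\sqrt N)}$.
If the formula is satisfiable, the sender can always win.
Otherwise she can never win, even with an $\epsilon$-persuasive scheme.
This gives the main theorem of \citet[Corollary~1 and Section~5]{ccg}, with an explicit range of $\epsilon$ and no loss in the exponent.

\begin{corollary}\label{cor:main}
Assume ETH and let $0\le\epsilon<1/7$.
For any multiplicative factor $\alpha\in(0,1]$ or additive factor $\alpha\in[0,1)$, computing an $(\alpha,\epsilon)$-persuasive public signaling scheme takes time $n^{\Omega(\log n)}$.
This holds already for $k$-voting with two candidates, a uniform prior, and utilities in $\{0,1\}$.
\end{corollary}

The PCP theorem can be avoided because an election is sensitive to a single vote.
We let the voters check the clauses, so that one violated clause costs one vote, and there is no need to amplify the number of violated clauses.
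The slack $\epsilon$ only affects how a voter reads an assignment from the posterior, and inner products over $\F$ make this reading robust.
We use affine functions rather than linear ones, so that the winning posteriors partition the state space and average to the prior.
Finally, a deletion argument takes the place of the replicated voters and the uniformity tests.

Several ideas come from earlier work.
Blocks of $\sqrt N$ variables are standard in quasi-polynomial lower bounds \citep{aim}.
From \citet{ccg} we keep two devices: a state that carries one code bit per block, and an XOR mask that spreads the winning posteriors over the prior.
Codes create gaps without PCPs in parameterized complexity as well, notably in the threshold graphs of \citet{kl} and in the use of the Hadamard code by \citet{lin}.
Making the persuaded voters form an independent set goes back to \citet{cheng} and \citet{dx17}.

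We also reprove the matching upper bound of \citet{ccg} (Theorem~\ref{th:alg}).
The algorithm is theirs, and we replace the five lemmas of their analysis by a symmetry argument.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\Delta_\Theta$ for the set of distributions on $\Theta$.
The size of an input is $n$.

\subsection{Basic Model}

The state $\theta$ is drawn from a known prior $\mu$ with full support on a set $\Theta$ of size $d$.
There are $\bar n$ receivers.
Receiver $r$ has a set $\A^r$ of at most $\varrho$ actions and explicitly given utilities $u^r_\theta:\A^r\to[0,1]$.
An action profile $\avec=(a^r)_r$ gives the sender utility $f_\theta(\avec)\in[0,1]$, which can be evaluated in polynomial time.
For a belief $\pvec\in\Delta_\Theta$, let $f_\pvec=\sum_\theta p_\theta f_\theta$.
Let $\M_\epsilon(\pvec)$ be the set of profiles $\avec$ in which every receiver plays an $\epsilon$-best response, that is,
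\begin{equation}\label{eq:br}
\sum_{\theta}p_\theta\big(u^r_\theta(a^r)-u^r_\theta(a')\big)\ge-\epsilon
\qquad\text{for all $r$ and all $a'\in\A^r$.}
\end{equation}

\subsection{Public Signaling Schemes}

A public scheme $\phi$ sends signal $s$ to everyone with probability $\phi_\theta(s)$ in state $\theta$.
A signal of positive probability induces the posterior $\pvec^s$ with $p^s_\theta\propto\mu_\theta\phi_\theta(s)$.
The scheme is \emph{direct} if its signals are action profiles.
Its \emph{value} is then $\sum_{\theta,\avec}\mu_\theta\phi_\theta(\avec)f_\theta(\avec)$.
An algorithm outputs a direct scheme by listing the profiles it uses and their probabilities.

\subsection{Bi-criteria Approximation}

A direct scheme is \emph{$\epsilon$-persuasive} if $\avec\in\M_\epsilon(\pvec^\avec)$ for every profile $\avec$ that it sends.
Since \eqref{eq:br} is linear in $\pvec$, signals with the same recommendation can be merged.
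So, to specify an $\epsilon$-persuasive direct scheme, it suffices to take any scheme and attach to each signal $s$ a profile in $\M_\epsilon(\pvec^s)$.

Let \opt{} be the largest value of a $0$-persuasive scheme.
An $\epsilon$-persuasive scheme is \emph{$(\alpha,\epsilon)$-persuasive} if its value is at least $\alpha\,\opt$ (multiplicative version, $\alpha>0$) or at least $\opt-\alpha$ (additive version, $\alpha<1$).

\subsection{An Application: Two-Candidate Elections}

In \emph{$k$-voting}, every receiver votes for $a_0$ or $a_1$.
A profile is \emph{winning} if $a_0$ gets at least $k$ votes.
The sender's utility is $1$ for a winning profile and $0$ otherwise.
The voters are described by the matrix $A$ with entries $A_{r,\theta}=u^r_\theta(a_0)-u^r_\theta(a_1)$.
Every matrix over $\{-1,0,1\}$ arises in this way from utilities in $\{0,1\}$.
Define
\[
W_\epsilon(\pvec)=\big|\{r:(A\pvec)_r\ge-\epsilon\}\big|.
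\]
Voter $r$ may be recommended $a_0$ exactly when $(A\pvec)_r\ge-\epsilon$, and otherwise $a_1$ is her best response. Hence
\begin{equation}\label{eq:win}
\M_\epsilon(\pvec)\text{ contains a winning profile}\iff W_\epsilon(\pvec)\ge k.
\end{equation}

\begin{remark}
We measure the slack $\epsilon$ at the posterior, as \citet{ccg} do in the proofs of both their bounds.
Their displayed Equation~(2) instead multiplies the left side of \eqref{eq:br} by the probability of the signal.
Read literally, that would make $k$-voting easy for fixed $\epsilon>0$.
If $k<\bar n$ and $\bar n\ge1/\epsilon$, one could recommend $a_1$ to a single uniformly random voter and $a_0$ to the rest, and the remaining cases are polynomial-size linear programs.
For an arbitrary $f$ with binary actions, the lower bound holds under either reading for a trivial reason: take $N$ indifferent receivers, and let $f$ test whether their actions satisfy a formula.
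\end{remark}

\section{Technical Toolkit}

\subsection{The Exponential Time Hypothesis}

ETH \citep{ip} asserts that, for some $\eta>0$, no deterministic algorithm decides 3SAT on $N$ variables in time $O(2^{\eta N})$.
We say that a problem \emph{takes time $n^{\Omega(\log n)}$} if, for some $c>0$, no such algorithm solves it in time $O(n^{c\log n})$.

\begin{lemma}\label{lem:eth}
Suppose that every 3SAT formula on $N$ variables can be mapped in time $2^{O(\sqrt N)}$ to an instance of a search problem, so that satisfiability can be decided in polynomial time from the instance and any solution.
Then, under ETH, the search problem takes time $n^{\Omega(\log n)}$.
\end{lemma}
\begin{proof}
The instance has size $n\le2^{K\sqrt N}$ for a constant $K$, so $n^{c\log_2 n}\le2^{cK^2N}$.
An algorithm with this running time would decide 3SAT in time $2^{O(cN+\sqrt N)}$, where the hidden constant does not depend on $c$.
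For small $c$ this contradicts ETH.
\end{proof}

A recent preprint announces a $2^{o(N)}$-time algorithm for 3SAT \citep{anthropic,mit}, which would refute ETH and make every statement conditional on it vacuous.
We have not verified that result and make no use of it.
Theorems~\ref{th:mfs} and~\ref{th:voting} are unconditional, and Remark~\ref{rem:weaker} records what they give under other hypotheses.

\subsection{Two Facts from Probability}

The lower bound uses the following fact.
If $w\in\F^m$ is nonzero and $v\in\F^m$ is uniform, then $\langle w,v\rangle$ is a uniform bit.
Indeed, flipping a coordinate of $v$ at which $w$ equals $1$ flips the inner product.

The upper bound uses the inequality of \citet{hoeffding}.
If $D_1,\dots,D_\ell\in[-1,1]$ are independent with nonnegative means, then $\Pr[\sum_jD_j\le-\lambda]\le e^{-\lambda^2/(2\ell)}$ for all $\lambda>0$.

\section{Maximum $\epsilon$-Feasible Subsystem of Linear Inequalities}

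\begin{definition}[\mfs]
Given a matrix $A$ with entries in $[-1,1]$ and columns indexed by $\Theta$, find $\pvec\in\Delta_\Theta$ such that $W_\epsilon(\pvec)\ge\max_{\pvec'\in\Delta_\Theta}W_0(\pvec')$.
\end{definition}

The next theorem contains the whole construction.

\begin{theorem}\label{th:mfs}
Given a 3SAT formula $\psi$ on $N$ variables, one can compute in time $2^{O(\sqrt N)}$ an integer $k$ and a matrix $A$ over $\{-1,0,1\}$, with columns indexed by a set $\Theta$, such that:
\begin{enumerate}
\item[(i)] if $\psi$ is satisfiable, then $\Theta$ can be partitioned into classes so that the uniform distribution $\pvec$ on each class has $W_0(\pvec)\ge k$;
\item[(ii)] if $\psi$ is unsatisfiable, then $W_\epsilon(\pvec)<k$ for all $\pvec\in\Delta_\Theta$ and all $0\le\epsilon<1/7$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Construction.}
We may assume that no clause is empty or repeated.
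Let $m=\lceil\sqrt N\,\rceil$.
After adding dummy variables, split the variables into $m$ blocks of size $m$.
An assignment is then a matrix $X\in\F^{m\times m}$, whose $i$-th row $X_i$ gives the values of block $i$.
Let
\[
\Theta=\{(v,y): v,y\in\F^m\}.
\]
A \emph{claim} is a triple $(i,z,b)\in[m]\times\F^m\times\F$.
It proposes the values $z$ for block $i$, and it \emph{holds} at $(v,y)$ if
\[
y_i=\langle z,v\rangle+b.
\]
A \emph{conflict} is a set $C$ of at most three claims such that either two members of $C$ concern the same block, or some clause has each of its literals made false by a member of $C$.
Let $\C$ be the set of conflicts.
By definition, a set of $m$ claims contains no conflict if and only if it has one claim per block and the proposed values satisfy $\psi$.

The matrix $A$ has two types of rows.
\begin{itemize}
\item For each claim $c$, a row equal to $0$ where $c$ holds and $-1$ elsewhere.
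\item For each conflict $C$, a row equal to $-1$ where all claims of $C$ hold and $+1$ elsewhere.
\end{itemize}
Thus, for every $\pvec\in\Delta_\Theta$,
\[
(A\pvec)_c=-\Pr\nolimits_\pvec[c\text{ fails}],
\qquad
(A\pvec)_C=1-2\Pr\nolimits_\pvec[\text{all claims of $C$ hold}].
\]
Set $k=|\C|+m$.
There are $4^m$ columns, $m2^{m+1}$ claims, and at most $(m2^{m+1})^3$ conflicts, so the construction takes time $2^{O(m)}$.

\medskip\noindent\textsc{Completeness.}
Let $X$ satisfy $\psi$.
The classes
\[
\Theta_s=\{(v,Xv+s):v\in\F^m\},\qquad s\in\F^m,
\]
partition $\Theta$.
Fix $s$ and let $\pvec$ be uniform on $\Theta_s$, so that $v$ is uniform.
The $m$ claims in $T=\{(i,X_i,s_i):i\in[m]\}$ hold throughout $\Theta_s$, so their rows have value $0$.
Any other claim $(i,z,b)$ holds only when $\langle z-X_i,v\rangle=s_i-b$.
This has probability $1/2$ if $z\ne X_i$, and probability $0$ if $z=X_i$ and $b\neq s_i$.
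Since $T$ contains no conflict, every conflict $C$ has a member outside $T$, and so $(A\pvec)_C\ge0$.
Hence $W_0(\pvec)\ge m+|\C|=k$.

\medskip\noindent\textsc{Soundness.}
Suppose that $W_\epsilon(\pvec)\ge k$ for some $\pvec$ and some $\epsilon<1/7$.
Let $S$ be the set of claims $c$ with $(A\pvec)_c\ge-\epsilon$, and let $h$ be the number of conflicts contained in $S$.
Each claim in $S$ fails with probability at most $\epsilon$.
By the union bound, each conflict $C\subseteq S$ has
\[
(A\pvec)_C\le1-2(1-3\epsilon)=-1+6\epsilon<-\epsilon.
\]
Therefore
\[
|\C|+m\le W_\epsilon(\pvec)\le|S|+|\C|-h,
\]
that is, $|S|-h\ge m$.
Delete from $S$ one member of each of these $h$ conflicts.
At least $m$ claims remain, and they contain no conflict.
Hence $\psi$ is satisfiable.
\end{proof}

For this matrix, a solution $\pvec$ of \mfs{} has $W_\epsilon(\pvec)\ge k$ if and only if $\psi$ is satisfiable.
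By Lemma~\ref{lem:eth}, under ETH, \mfs{} takes time $n^{\Omega(\log n)}$ for every $\epsilon<1/7$.

\section{The Hardness of $(\alpha,\epsilon)$-Persuasion}

No second gadget is needed, because the matrix above already describes a hard election.

\begin{theorem}\label{th:voting}
Given a 3SAT formula $\psi$ on $N$ variables, one can compute in time $2^{O(\sqrt N)}$ a $k$-voting instance, with a uniform prior and utilities in $\{0,1\}$, such that:
\begin{enumerate}
\item[(i)] if $\psi$ is satisfiable, then $\opt=1$;
\item[(ii)] if $\psi$ is unsatisfiable, then every $\epsilon$-persuasive scheme with $\epsilon<1/7$ has value $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A$ and $k$ from Theorem~\ref{th:mfs}.
The columns are the states, the rows are the voters, and the prior is uniform.
If $\psi$ is satisfiable, the sender announces the class containing the state, namely $s=y-Xv$.
The posterior is uniform on that class, so by \eqref{eq:win} every signal admits a winning profile of exact best responses.
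If $\psi$ is unsatisfiable, then by \eqref{eq:win} no posterior admits a winning profile of $\epsilon$-best responses.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Consider an $(\alpha,\epsilon)$-persuasive scheme for this instance.
If $\psi$ is satisfiable, its value is at least $\alpha>0$ in the multiplicative version, and at least $1-\alpha>0$ in the additive version.
Otherwise its value is $0$.
So $\psi$ is satisfiable if and only if the scheme sends a winning profile with positive probability, which can be checked in polynomial time.
Now apply Lemma~\ref{lem:eth}.
\end{proof}

\begin{remark}\label{rem:weaker}
The reduction keeps its force without ETH.
A polynomial-time algorithm for $(\alpha,\epsilon)$-persuasion in $k$-voting would decide 3SAT in time $2^{O(\sqrt N)}$.
If 3SAT takes time $2^{N/\mathrm{polylog}\,N}$, the calculation in Lemma~\ref{lem:eth} still gives the bound $n^{\tilde\Omega(\log n)}$ of \citet{ccg}.

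One can also start from a loopless graph with vertex set $\F^m$.
Call two claims a conflict if they concern the same block or their vectors $z$ are not adjacent.
A conflict-free set of $m$ claims exists if and only if the graph has a clique of size $m$.
The same proof is then a polynomial-time reduction from the \textsc{Log Clique} problem of \citet{py}.
\end{remark}

\section{A Quasi-Polynomial Time Algorithm for $(\alpha,\epsilon)$-Persuasion}

The upper bound needs a way to choose among approximate best responses.
We use the following notion from \citet{xu} and \citet{ccg}.

\begin{definition}
The sender's utility $f$ is \emph{$\alpha$-approximable} if there is a polynomial-time map $g$ with the following property.
Given a belief $\pvec$ and a product $Z$ of nonempty sets $Z^r\subseteq\A^r$, it returns a profile $g(\pvec,Z)\in Z$ with $f_\pvec(g(\pvec,Z))\ge\alpha\max_{\avec\in Z}f_\pvec(\avec)$.
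\end{definition}

The $k$-voting objective is $1$-approximable: choose $a_0$ whenever it is allowed.
So the next theorem matches Corollary~\ref{cor:main} up to a constant factor in the exponent, for fixed $\epsilon$ and $\delta$.
Its proof follows the sampling method of \citet{althofer}, \citet{lmm}, and \citet{cheng}.
Treating the true state as one of several exchangeable samples is an idea also used by \citet{dx16}.

\begin{theorem}[\citealp{ccg}]\label{th:alg}
Let $f$ be $\alpha$-approximable and let $\epsilon,\delta\in(0,1)$.
An $\epsilon$-persuasive scheme of value at least $\alpha(1-\delta)\opt$ can be computed in time $n^{O(\log(n/\delta)/\epsilon^2)}$.
\end{theorem}

\begin{proof}
\textsc{Algorithm.}
Let $t=\lceil8\epsilon^{-2}\ln(2\bar n\varrho/\delta)\rceil$, and note that $t\ge2/\epsilon$.
Let $\K$ be the set of empirical distributions of sequences of $t$ states, so that $|\K|\le d^{\,t}$.
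For $\pvec\in\K$, put $\avec_\pvec=g(\pvec,\M_\epsilon(\pvec))$.
Solve the linear program
\begin{equation}\label{eq:lp}
\max_{\gamma\in\Delta_\K}\ \sum_{\pvec\in\K}\gamma_\pvec\,f_\pvec(\avec_\pvec)
\qquad\text{subject to}\qquad
\sum_{\pvec\in\K}\gamma_\pvec\,\pvec=\mu.
\end{equation}
In state $\theta$, send signal $\pvec$ with probability $\gamma_\pvec p_\theta/\mu_\theta$ and recommend $\avec_\pvec$.
This signal has probability $\gamma_\pvec$ and posterior $\pvec$.
So the scheme is $\epsilon$-persuasive, and its value is the optimum of \eqref{eq:lp}.
The running time is polynomial in $n$, $t$, and $d^{\,t}$.

\medskip\noindent\textsc{Analysis.}
Draw a profile $\avec$ as sent by an optimal $0$-persuasive scheme.
Then draw $\theta_1,\dots,\theta_t$ independently from its posterior $\pvec^\avec$, and let $\hat\pvec$ be their empirical distribution.
Each $\theta_j$ has marginal law $\mu$, so the law of $\hat\pvec$ is feasible for \eqref{eq:lp}.
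Moreover, $\E[f_{\theta_1}(\avec)]=\opt$.
Let $G$ be the indicator of the event $\avec\in\M_\epsilon(\hat\pvec)$.

Condition on $\avec$ and $\theta_1$, and fix a receiver $r$ and an action $a'$.
The variables $D_j=u^r_{\theta_j}(a^r)-u^r_{\theta_j}(a')$ lie in $[-1,1]$.
For $j\ge2$ they are independent with nonnegative mean, because the optimal scheme is $0$-persuasive.
If \eqref{eq:br} fails at $\hat\pvec$ for this pair, then $\sum_{j\ge2}D_j<1-\epsilon t\le-\epsilon t/2$.
By Hoeffding's inequality, this has probability at most $e^{-\epsilon^2t/8}\le\delta/(\bar n\varrho)$.
A union bound over the pairs $(r,a')$ gives
\[
\E[G\mid\avec,\theta_1]\ge1-\delta.
\]
When $G=1$ we have $f_{\hat\pvec}(\avec_{\hat\pvec})\ge\alpha f_{\hat\pvec}(\avec)$.
Since $f\ge0$ and $G$ is symmetric in $\theta_1,\dots,\theta_t$, the optimum of \eqref{eq:lp} is at least
\[
\E\big[f_{\hat\pvec}(\avec_{\hat\pvec})\big]
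\ \ge\ \frac{\alpha}{t}\sum_{j=1}^t\E\big[G\,f_{\theta_j}(\avec)\big]
\ =\ \alpha\,\E\big[G\,f_{\theta_1}(\avec)\big]
\ \ge\ \alpha(1-\delta)\,\opt.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aaronson et~al.(2014)]{aim}
S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.

\bibitem[Alth\"ofer(1994)]{althofer}
I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications}, 199, 1994.

\bibitem[Anthropic(2026)]{anthropic}
Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon:2610.00577v1, 2026. As cited in arXiv:2611.02650.

\bibitem[Arieli and Babichenko(2019)]{ab}
I.~Arieli and Y.~Babichenko. Private Bayesian persuasion. \emph{Journal of Economic Theory}, 182, 2019.

\bibitem[Babichenko et~al.(2016)]{bpr}
Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein. Can almost everybody be almost happy? In \emph{ITCS}, 2016.

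\bibitem[Castiglioni et~al.(2019)]{whisper}
M.~Castiglioni, A.~Celli, and N.~Gatti. Persuading voters: It's easy to whisper, it's hard to speak loud. arXiv:1908.10620, 2019.

\bibitem[Castiglioni et~al.(2020)]{ccg}
M.~Castiglioni, A.~Celli, and N.~Gatti. Public Bayesian persuasion: Being almost optimal and almost persuasive. arXiv:2002.05156, 2020.

\bibitem[Castiglioni and Gatti(2021)]{cg}
M.~Castiglioni and N.~Gatti. Persuading voters in district-based elections. In \emph{AAAI}, 2021.

\bibitem[Cheng et~al.(2015)]{cheng}
Y.~Cheng, H.~Y. Cheung, S.~Dughmi, E.~Emamjomeh-Zadeh, L.~Han, and S.-H. Teng. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 2015.

\bibitem[Deligkas et~al.(2016)]{dfs}
A.~Deligkas, J.~Fearnley, and R.~Savani. Inapproximability results for approximate Nash equilibria. In \emph{WINE}, 2016.

\bibitem[Dinur(2007)]{dinur}
I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.

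\bibitem[Dughmi and Xu(2016)]{dx16}
S.~Dughmi and H.~Xu. Algorithmic Bayesian persuasion. In \emph{STOC}, 2016.

\bibitem[Dughmi and Xu(2017)]{dx17}
S.~Dughmi and H.~Xu. Algorithmic persuasion with no externalities. In \emph{EC}, 2017.

\bibitem[Golowich(2026)]{golowich}
N.~Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[Impagliazzo and Paturi(2001)]{ip}
R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2), 2001.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6), 2011.

\bibitem[Karthik and Livni-Navon(2020)]{kl}
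Karthik C.~S. and I.~Livni-Navon. On hardness of approximation of parameterized set cover and label cover: Threshold graphs from error correcting codes. arXiv:2009.02778, 2020.

\bibitem[Lin(2021)]{lin}
B.~Lin. Constant approximating $k$-clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem[Lipton et~al.(2003)]{lmm}
R.~Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.

\bibitem[MIT Hardness Group et~al.(2026)]{mit}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[Papadimitriou and Yannakakis(1996)]{py}
C.~Papadimitriou and M.~Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. \emph{Journal of Computer and System Sciences}, 53(2), 1996.

\bibitem[Xu(2020)]{xu}
H.~Xu. On the tractability of public persuasion with no externalities. In \emph{SODA}, 2020.

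\end{thebibliography}

\end{document}
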